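\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\hm}{\widehat\mu}
\newcommand{\hth}{\widehat\theta}
\newcommand{\RR}{\mathbb{R}}

\title{Ordering and Agreement of Conditional Estimators\\ in Multi-stage Adaptive Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After an adaptive trial, the effect can be estimated conditionally on the interim decisions by the Rao-Blackwell, the conditional median unbiased or the conditional maximum likelihood estimator. For two-stage designs with normal data, Broberg and Miller (2017) determined on which side of the sample mean these estimators lie, and observed numerically that they are ordered and close together. We prove this ordering for all designs of their type. For any number of stages with interval decision rules, we prove that any two of the four estimators change places at most once as the sample mean increases. The ordering itself does not extend: with four stages, all 24 orders occur. We also find the largest possible distance between the conditional estimators over all convex decision regions. It is attained in a two-stage design, and is at most $C_1\approx0.364$ standard errors of the last-stage mean.
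\end{abstract}

\section{Introduction}

Interim decisions change the distribution of the final estimate in a clinical trial. Many adjusted estimators have been proposed, and \citet{rob} review them. Conditional estimators are derived from the distribution of the data given the decisions that were taken. Since several are available, it matters how they relate to each other and how far they can disagree.

\citet{cs} obtained a conditionally unbiased Rao-Blackwell estimator (RB) after treatment selection. \citet{li} give a recent general version for enrichment designs. The conditional maximum likelihood estimator (CML) was studied for group sequential trials by \citet{fan} and \citet{liu}. \citet{kfp} considered these two estimators and the conditional median unbiased estimator (CMU) in two-stage studies with a futility stop.

The closest work is that of \citet{bm}, on two-stage sample size recalculation. Their comparison theorem says that, if the interim mean fell in $(c_1,c_2]$, each of RB, CMU and CML exceeds the unconditional maximum likelihood estimator (ML) exactly when the latter exceeds $(c_1+c_2)/2$. The theorem does not compare the conditional estimators with each other. In numerical examples they found that RB makes the smallest correction and CML the largest, and that the three differ little. We know of no proof of either observation. \citet{kl} have a sharp bound in the same two-stage model, but it concerns the length of conditional confidence intervals.

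In this article we extend the comparison theorem from three pairs of estimators to all six, and from two stages to any number. In particular, the observed ordering holds in every two-stage design of this type. We show by examples that it can fail with three stages. We then determine the exact worst-case distance between the conditional estimators.

The starting point is that RB, CMU and CML equate the observed total to the mode, the median and the mean of its conditional distribution. There are classical criteria for these three to be ordered \citep{gm,vz}. With several stages they need not be ordered, so we study instead how they cross as the effect varies. We use variation diminution \citep{karlin}, the localization theorem of \citet{fg}, and the familiar method of counting crossings with a comparison density; see \citet{ent} for its use with log-concave laws.

Section \ref{s2} describes the designs and Section \ref{s3} the estimators. The results are in Section \ref{s4}. Section \ref{s5} examines their scope, Section \ref{s6} applies them to a trial, and Section \ref{s7} is a discussion. The proofs of the theorems are in the Appendix.

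\section{Background}\label{s2}

\subsection{General setting}

The observations $X_1,X_2,\dots$ are independent $N(\mu,\sigma^2)$, with $\sigma$ known. At each interim analysis, the decision is given by which of finitely many intervals contains the mean of all observations so far. The intervals and the size of the next stage may depend on earlier decisions.

We condition on the whole sequence $R$ of decisions. Given $R$, the number of stages $K\ge2$ and the cumulative sample sizes $n_1<\dots<n_{K-1}<n_K=N$ are fixed. With $\bar X_k$ the mean of the first $n_k$ observations, the conditioning event is
\begin{equation}\label{design}
A=\{c_{k1}<\bar X_k\le c_{k2},\ k=1,\dots,K-1\},\qquad -\infty\le c_{k1}<c_{k2}\le\infty .
\end{equation}
The last stage may consist of overrunning patients only. An analysis whose interval is $\RR$ can be omitted, so we assume there is none. The midpoints $m_k=(c_{k1}+c_{k2})/2\in[-\infty,\infty]$ are then well defined.

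The design of \citet{bm} has $K=2$. Their case $R=1$ is the interval $(c_1,c_2]$, and their case $R=2$ is $(c_2,\infty)$.

More generally, we call $A$ a \emph{convex event} if it has positive probability and says that the first $n_{K-1}$ observations lie in a given convex set. Every event (\ref{design}) is convex. We write
\[
\tau=n_{K-1}/N,\qquad \sigma_K=\sigma/\sqrt{N-n_{K-1}},
\]
so that $\sigma_K$ is the standard error of the last-stage mean. As usual, $\phi$ and $\Phi$ are the standard normal density and distribution function. Further, $\nu=\phi/\Phi$, and $\phi_t$ is the $N(0,t)$ density.

\subsection{The conditional distribution}

Put
\[
\theta=\frac{\mu}{\sigma_K},\qquad v_k=\frac{n_k}{N-n_{K-1}},\qquad S_k=\frac{X_1+\dots+X_{n_k}}{\sigma\sqrt{N-n_{K-1}}} .
\]
Then $S_k\sim N(v_k\theta,v_k)$, with independent increments. We abbreviate $S=S_K$ and $v=v_{K-1}=\tau/(1-\tau)$. The last increment is $N(\theta,1)$ and is independent of $A$.

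Let $p$ be the sub-density of $S_{K-1}$ on $A$ when $\theta=0$. Given $A$, the statistic $S$ is complete and sufficient, and has density
\begin{equation}\label{dens}
f_\theta(s)\propto e^{\theta s}q(s),\qquad q=p*\phi=\phi_{v_K}w,\qquad w(s)=P(A\mid S=s).
\end{equation}
The function $q$ is positive and real analytic. A sample mean is independent of its residuals. For a convex event, the theorem of \citet{prekopa} therefore shows that $w$ and $p/\phi_v$ are log-concave. In particular,
\[
\psi:=(\log q)''\le-1/v_K .
\]

\section{Conditional estimation after interim decisions}\label{s3}

We number the estimators as
\[
\hm_1=\hm_{ML},\qquad \hm_2=\hm_{RB},\qquad \hm_3=\hm_{CMU},\qquad \hm_4=\hm_{CML},
\]
and put $\hth_j=\hm_j/\sigma_K$. Each has the form $\hth_j=a_j^{-1}(S)$, for a smooth increasing bijection $a_j$ of $\RR$.

\subsection{The unconditional MLE and the Rao-Blackwell estimator}

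The unconditional MLE is the mean of all observations, so $a_1(\theta)=v_K\theta$. The uniformly minimum variance conditionally unbiased estimator is
\[
\hth_2=E(S-S_{K-1}\mid S,A)=\frac{\int(S-x)\phi(S-x)p(x)\,dx}{q(S)}=-(\log q)'(S),
\]
which is a form of Tweedie's formula. Hence $a_2(\theta)$ is the \emph{mode} of $f_\theta$.

\subsection{The conditional median unbiased estimator and the conditional MLE}

By definition of CMU, $a_3(\theta)$ is the \emph{median} of $f_\theta$. The conditional likelihood equation shows that $a_4(\theta)$ is the \emph{mean} of $f_\theta$. Differentiating the defining equations gives
\begin{equation}\label{deriv}
a_2'=-\frac1{\psi(a_2)},\qquad a_3'=\frac{E_\theta(|S-a_3|\mid A)}{2f_\theta(a_3)},\qquad a_4'=Var_\theta(S\mid A).
\end{equation}

The three conditional estimators can also be read off from $p$. If $S=s$, then $\hth_j-\theta$ has the sign of $\int u_j(x;s,\theta)p(x)\,dx$, where
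\begin{equation}\label{u}
u_2=(s-x-\theta)\phi(s-x),\qquad u_3=\{\Phi(s-x-\theta)-\tfrac12\}e^{\theta x},\qquad u_4=(s-x-\theta)e^{\theta x}.
\end{equation}
They are unchanged if $p$ is multiplied by a constant, or if $p$ and $s$ are translated by the same amount.

\section{Comparison between conditional estimators}\label{s4}

\subsection{Ordering}

\begin{theorem}\label{t1}
Consider any design (\ref{design}).
\begin{enumerate}
\item[(a)] For each pair $1\le i<j\le4$ there is a constant $t_{ij}\in[-\infty,\infty]$ such that
\[
\hm_j\left\{\begin{array}{c}<\\=\\>\end{array}\right\}\hm_i
\quad\mbox{if}\quad
\hm_{ML}\left\{\begin{array}{c}<\\=\\>\end{array}\right\}t_{ij}.
\]
\item[(b)] If all midpoints $m_k$ have the same value $m\in[-\infty,\infty]$, then all six $t_{ij}$ equal $m$.
\item[(c)] Otherwise all six $t_{ij}$ are finite, and $t_{12},t_{13},t_{14}$ lie in $[\min_k m_k,\max_k m_k]$.
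\end{enumerate}
\end{theorem}

The theorem of \citet{bm} is the case $K=2$, $i=1$. Part (b) covers every two-stage design. It also covers any number of futility analyses passed in succession ($m=\infty$), and two-sided boundaries symmetric about a common value.

\begin{corollary}
Under the condition in (b),
\begin{equation}\label{chain}
\hm_{CML}<\hm_{CMU}<\hm_{RB}<\hm_{ML}\qquad\mbox{if }\hm_{ML}<m,
\end{equation}
and the inequalities are reversed if $\hm_{ML}>m$. Moreover,
\[
E(\hm_{CML}\mid A)<E(\hm_{CMU}\mid A)<\mu<E(\hm_{ML}\mid A)\qquad\mbox{if }\mu<m,
\]
and these inequalities are reversed if $\mu>m$.
\end{corollary}

In the design of \citet{bm}, (\ref{chain}) therefore holds with $m=(c_1+c_2)/2$ when $R=1$, and for all data when $R=2$. The second statement says that CMU and CML both overcorrect the conditional bias, CML by more. This agrees with the simulations in their Table 1.

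One might hope that, in every design, the four estimators are always ordered as in (\ref{chain}) or in reverse. This is false.

\begin{theorem}\label{t2}
There are a three-stage design (\ref{design}) and a value of $\hm_{ML}$ for which
\[
\hm_{CMU}<\min(\hm_{ML},\hm_{RB})\le\max(\hm_{ML},\hm_{RB})<\hm_{CML}.
\]
Each of the 24 strict orders of the four estimators occurs in some four-stage design (\ref{design}).
\end{theorem}

Thus the thresholds in Theorem \ref{t1}(a) cannot be replaced by a single one, even for the three comparisons with ML.

\subsection{The largest possible difference}

For $0<\tau<1$ define
\begin{equation}\label{C}
C(\tau)=\sqrt\tau\,\sup_{z\in\RR}\left\{\sqrt{1-\tau}\,\nu(z)-\nu\!\left(\frac{z+\tau\nu(z)}{\sqrt{1-\tau}}\right)\right\},
\end{equation}
and let
\[
C_1=\sup_{\lambda>0}\{\lambda-\nu(\lambda^{-1}-\lambda)\}.
\]

\begin{theorem}\label{t3}
For every convex event $A$ and all data,
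\[
\max(\hm_{RB},\hm_{CMU},\hm_{CML})-\min(\hm_{RB},\hm_{CMU},\hm_{CML})\le C(\tau)\,\sigma_K .
\]
In the two-stage design with interval $(c_2,\infty)$, equality holds for some value of $\hm_{ML}$. The function $C$ is nondecreasing, and $C(\tau)\to C_1$ as $\tau\to1$.
\end{theorem}

The bound depends neither on the boundaries nor on the number of interim analyses. Since RB is conditionally unbiased, the absolute conditional biases of CMU and CML are at most $C(\tau)\sigma_K$, for every $\mu$. By Minkowski's inequality, the three conditional root mean squared errors also differ by at most this amount.

Numerical evaluation gives $C(1/3)\approx0.034$, $C(1/2)\approx0.068$ and $C_1\approx0.364$. For $n_1=50$, $N=100$ and $\sigma=1$ the bound is about $0.0097$. \citet{bm} reported differences of at most $0.01$ in this scenario, so their example is a worst case for these sample sizes.

\section{Extensions}\label{s5}

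Theorems \ref{t1} and \ref{t3} hold for each data set and each value of $\sigma$. They remain true when an estimate of $\sigma$ is inserted throughout, although the statements about bias then need not be exact. Theorem \ref{t3} also covers interval decisions based on any linear statistics, such as inverse normal combinations with fixed weights.

Convexity cannot be dropped from Theorem \ref{t3}. Take $K=2$, $A=\{|S_1|>b\}$ and $S=b/2$, and let $b\to\infty$. By symmetry $a_4(0)=0$, so $\hth_4>0$. Given $S=b/2$, the variable $S_1$ is $N(\tau b/2,\tau)$, so the part $S_1<-b$ of $A$ is exponentially negligible. Hence $\hth_2\le-b/2+o(1)$, and the difference is unbounded.

\citet{bm} also introduced a bias corrected CML. It solves $\hm_{CML}=\mu+B(\mu)$, where $B=\mathscr L'''/\{2(\mathscr L'')^2\}$ and $\mathscr L$ is the conditional log likelihood. This estimator cannot be added to their theorem. For $R=2$, put $\sigma_1=\sigma/\sqrt{n_1}$ and $z=(\mu-c_2)/\sigma_1$. Then
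\[
B(\mu)=-\frac{\sigma_1\nu''(z)}{2\{1/\tau+\nu'(z)\}^2}.
\]
This function is bounded, and $B\sim-\sigma_1\tau^2z^2\phi(z)/2$ as $z\to\infty$. Let $\hm_{ML}\to\infty$, so that $\widehat z=(\hm_{CML}-c_2)/\sigma_1\to\infty$. Any solution has $z=\widehat z+O(1)$, and hence $z=\widehat z+o(1/\widehat z)$. It therefore exceeds $\hm_{CML}$ by an amount asymptotic to $\sigma_1\tau^2\widehat z^{\,2}\phi(\widehat z)/2$. But $\hm_{ML}-\hm_{CML}=\sigma_1\tau\nu(\widehat z)$ is of smaller order. So the corrected estimator exceeds $\hm_{ML}$ whenever the latter is large enough.

\section{Application in a schizophrenia trial}\label{s6}

\citet{bm} re-analysed a relapse prevention trial that crossed its efficacy boundary at 45 events and ended with 61. In their normal approximation, $\mu$ is minus the log hazard ratio, $\sigma=2$ and $R=2$. Thus $\tau=45/61$, $\sigma_K=1/2$ and $C(\tau)\approx0.149$.

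Whatever the final data, the estimated hazard ratios increase strictly in the order ML, RB, CMU, CML. The CML hazard ratio exceeds the RB one by a factor of at most $\exp\{C(\tau)/2\}\approx1.08$. For their hypothetical outcome just beyond the boundary, the four values were $0.42$, $0.57$, $0.59$ and $0.60$, in agreement with both statements.

\section{Discussion}\label{s7}

For convex decision regions, the choice among the three conditional estimators changes the estimate by at most $C(\tau)\sigma_K$. In two-stage, one-sided and symmetric designs, the direction of the change is known in advance. In the remaining designs (\ref{design}), the same ordering holds outside a bounded interval of values of the sample mean.

The results have three limitations. They assume normal data. They need at least one observation after the last interim decision, as does the construction of RB. Finally, Theorem \ref{t1} is proved only for decisions based on cumulative means, whereas Theorem \ref{t3} allows any convex event.

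\appendix
\section{Proofs}

We use three published results.
\begin{itemize}
\item[(T1)] Marginals, and hence convolutions, of log-concave functions are log-concave \citep{prekopa}.
\item[(T2)] For bounded measurable $g$, the function $g*\phi_t$ has no more sign changes than $g$. If the two numbers are finite and equal, the signs occur in the same order \citep[Chapter 5, Theorem 3.1]{karlin}.
\item[(T3)] Let $u$ and $\widetilde u$ be continuous on a compact interval. Consider the log-concave probability measures $P$ on that interval with $\int u\,dP\ge0$. If there are any, then $\int\widetilde u\,dP$ is maximized among them by a point mass, or by a density proportional to $e^{\beta x}$ on a subinterval \citep{fg}.
\end{itemize}
Changing the sign of all observations reflects the design and changes the sign of every estimator. We refer to this as reflection.

\subsection{The shape of the conditional density}

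Say that $g\ge0$ has \emph{property (P)} if there is no polynomial $Q$ of degree at most two for which $g-e^Q$ takes the strict signs $+,-,+,-,+$ at five increasing points. This property is preserved by translation and by multiplication with $e^{\alpha+\theta x}$.

\begin{lemma}\label{l1}
For a design (\ref{design}), $q$ has property (P) and $\log w$ is strictly concave. There is $s_0\in[-\infty,\infty]$ such that $\psi$ is strictly increasing to the left of $s_0$ and strictly decreasing to the right.
\end{lemma}

\begin{proof}
The function $q$ is obtained from a normal density by alternately multiplying with the indicator of an interval and convolving with a normal density. The initial density is log-concave and has (P). Both operations preserve log-concavity, and we check that they preserve (P).

If $g1_I-e^Q$ has the forbidden signs, then the two outer points lie in $I$. Hence all five do, and $g-e^Q$ has the same signs.

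Now let $g$ be bounded, integrable and log-concave, with (P). Put $\widetilde g=g*\phi_t$ and $\kappa=-Q''$. There are three cases.
\begin{itemize}
\item If $\kappa\le0$, then $\log\widetilde g-Q$ is concave, which excludes $+,-,+$.
\item If $\kappa\ge1/t$, then $\log\widetilde g-Q$ is convex, because $\widetilde g(x)e^{x^2/(2t)}$ is a Laplace transform. This excludes $-,+,-$.
\item If $0<\kappa<1/t$, then $e^Q=e^{Q_0}*\phi_t$ for a concave quadratic $Q_0$. By (P), $g-e^{Q_0}$ has at most four sign changes, and starts with $-$ if it has four. By (T2) the same holds for $\widetilde g-e^Q$.
\end{itemize}
Hence $q$ has (P).

The function $p$ vanishes on a half-line. Taking Fourier transforms in $q=p*\phi$ shows that $q$ is not proportional to a normal density. So the analytic function $\psi$ is not constant. Also, the concave analytic function $\log w$ is not affine, and is therefore strictly concave.

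It remains to show that $\psi$ has no strict local minimum. Suppose it has one, located at $0$ after translation. Let $F$ be $\log q$ minus its second order Taylor polynomial at $0$. Then $F>0$ in a punctured neighbourhood of $0$, and $F(x)=o(x^2)$. Choose successively a small $r>0$, then $\varepsilon>0$ with $F(\pm r)>\varepsilon r^2$, then $r'\in(0,r)$ with $F(\pm r')<\varepsilon r'^2$. For small $\delta>0$, the function $F(x)-\varepsilon x^2+\delta$ has signs $+,-,+,-,+$ at $-r,-r',0,r',r$. This contradicts (P).
\end{proof}

\subsection{Crossings of mode, median and mean}

\begin{lemma}\label{l2}
For a design (\ref{design}), suppose that $a_i(\theta)=a_j(\theta)$ for some $\theta$ and some $2\le i<j\le4$. Then $a_i'(\theta)>a_j'(\theta)$, and $\psi$ is not monotone.
\end{lemma}

\begin{proof}
Translate $f_\theta$ and $\psi$ so that the common value is $0$. Call the resulting density $f$, and let $T$ have this density.

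Suppose first that the mode is $0$. By reflection we may assume that $\psi$ is strictly decreasing on $[0,\infty)$. Put
\[
\kappa=-\psi(0),\qquad \gamma(t)=f(0)e^{-\kappa t^2/2},\qquad D=\log(f/\gamma).
\]
Then $D(0)=D'(0)=0$ and $D''=\psi-\psi(0)$. So $D'$ and $D$ are negative on $(0,\infty)$. As $x$ runs through $(0,\infty)$, Lemma \ref{l1} shows that $D''(-x)$ is first positive and then negative, where either part may be absent. Integrating from $0$ gives the same description of $-D'(-x)$ and of $D(-x)$. If $\psi$ is monotone, the negative parts are absent.

\emph{Mode and median.} If the median is also $0$, then
\[
\int_{-\infty}^0(f-\gamma)=\int_0^\infty(f-\gamma)<0 .
\]
So $D(-x)$ has a negative part, and $\psi$ is not monotone. There is $r\ge0$ such that $(|t|-r)(f-\gamma)(t)\le0$ for all $t<0$. Hence $\int_{-\infty}^0|t|(f-\gamma)\le r\int_{-\infty}^0(f-\gamma)\le0$. Since $f<\gamma$ on $(0,\infty)$, we obtain
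\[
E|T|<\int|t|\gamma(t)\,dt=2f(0)/\kappa .
\]
By (\ref{deriv}), this is $a_3'<a_2'$.

\emph{Mode and mean.} If the mean is also $0$, then $ED'(T)=\int f'+\kappa ET=0$. So $D'$ is positive somewhere, and $\psi$ is not monotone. There is $r\ge0$ such that $(t+r)D'(t)\le0$ for all $t$. Therefore
\[
0>E\{(T+r)D'(T)\}=\int tf'(t)\,dt+\kappa ET^2=-1+\kappa ET^2 ,
\]
which is $a_4'<a_2'$.

\emph{Median and mean.} Suppose both are $0$. Now let $\gamma$ be the centred normal density with $\int|t|\gamma=E|T|$. On each of the two half-lines, $f-\gamma$ is orthogonal to $1$ and $t$. It is analytic and not identically zero, so it changes sign at least twice in each open half-line.

By Lemma \ref{l1}, $\{\log(f/\gamma)\}''$ has at most two zeros, and at most one if $\psi$ is monotone. By Rolle's theorem, $f-\gamma$ has exactly four zeros and $\psi$ is not monotone. By (P) the signs are $-,+,-,+,-$, and in particular $f(0)<\gamma(0)$. On a half-line containing the zeros $t_1,t_2$, we have $(t-t_1)(t-t_2)(f-\gamma)(t)\le0$. Orthogonality then gives $ET^2<\int t^2\gamma$. Hence
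\[
2f(0)ET^2<2\gamma(0)\int t^2\gamma=\int|t|\gamma=E|T|,
\]
which is $a_4'<a_3'$.
\end{proof}

\subsection{Proof of Theorem \ref{t1} and the Corollary}

\emph{Step 1: part (a).} The variable $S-v_K\theta$ has conditional density proportional to $\phi_{v_K}(t)w(t+v_K\theta)$. As $\log w$ is strictly concave, this family is strictly decreasing in $\theta$ in the likelihood ratio order. Its mode, median and mean therefore decrease strictly. So $a_1-a_j$ is strictly increasing for $j=2,3,4$.

For $2\le i<j$, Lemma \ref{l2} shows that $a_i-a_j$ has a positive derivative at each of its zeros. Thus, for every $i<j$, there is $\theta_{ij}\in[-\infty,\infty]$ such that $a_i(\theta)-a_j(\theta)$ has the sign of $\theta-\theta_{ij}$.

Now $\hth_j-\hth_i$ has the sign of $S-a_j(\hth_i)=a_i(\hth_i)-a_j(\hth_i)$. This is the sign of $\hth_i-\theta_{ij}$, and so of $S-a_i(\theta_{ij})$. Part (a) follows with $t_{ij}=\sigma_Ka_i(\theta_{ij})/v_K$.

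\emph{Step 2: if some $c_{k1}$ is finite, then $a_1<a_2<a_3<a_4$ for all sufficiently negative $\theta$.} In this case $w(s)\to0$ as $s\to-\infty$. By log-concavity, $w'>0$ on a left half-line. The equation for the mode is $a_2=v_K\theta+v_K(\log w)'(a_2)$, so $a_1<a_2$ for sufficiently negative $\theta$.

Let $l$ be the last analysis with a finite lower boundary, and let $\alpha$ be this boundary on the scale of $S_l$. Let $A_l$ be the event given by the first $l$ conditions in (\ref{design}). We first condition on $A_l$ only, and let $\theta\to-\infty$.

Under $\theta=0$, the sub-density of $S_l$ on $A_l$ is bounded, vanishes below $\alpha$, and has a positive right limit at $\alpha$. Hence $|\theta|(S_l-\alpha)$ converges, with all moments, to a standard exponential variable. Put $d=\sqrt{v_K-v_l}$, $\xi=(S_l-ES_l)/d$ and $\kappa=E\xi^3$. Then
\[
\kappa\sim2d^{-3}|\theta|^{-3},\qquad E\xi^2=O(\theta^{-2}),\qquad E|\xi|^5=O(|\theta|^{-5}).
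\]
The variable $(S-ES)/d$ is the sum of $\xi$ and an independent standard normal variable. For fixed $x$, Taylor's formula gives its distribution function and the derivative of its density at $x\kappa$:
\begin{equation}\label{taylor}
\begin{split}
E\Phi(x\kappa-\xi)&=\tfrac12+\phi(0)\kappa(x+\tfrac16)+o(\kappa),\\
E\phi'(x\kappa-\xi)&=-\phi(0)\kappa(x+\tfrac12)+o(\kappa).
\end{split}
\end{equation}

The remaining conditions in (\ref{design}) have the form $S_k\le b$ with $k>l$. Markov's inequality gives
\[
P(S_k>b\mid A_l)\le e^{-b}\,E(e^{S_l}\mid A_l)\,e^{(v_k-v_l)(\theta+1/2)},
\]
which is exponentially small in $|\theta|$. The distribution function and the derivative of the density are expectations of uniformly bounded functions of $S_{K-1}$. So imposing the remaining conditions changes them by $o(\kappa)$. By the Cauchy--Schwarz inequality it also changes the mean by $o(\kappa)$.

Taking $x=-1/3$ and $x=-1/12$ in (\ref{taylor}), we obtain for sufficiently negative $\theta$
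\[
a_2<E(S\mid A_l)-d\kappa/3<a_3<E(S\mid A_l)-d\kappa/12<a_4 .
\]

\emph{Step 3: part (b).} Adding a constant to the observations and the boundaries adds it to all four estimators. If $m$ is finite we may therefore take $m=0$. Then $q$ is even, so all $a_j(0)=0$ and all $t_{ij}=0$.

If $m=\infty$, all upper boundaries are infinite, and $w(s)\to1$ as $s\to\infty$. Since $\log w\le0$ is strictly concave, $w'>0$ everywhere, and so $a_1<a_2$ everywhere. If $s_0<\infty$ in Lemma \ref{l1}, then $(\log w)''=\psi+1/v_K$ would lie below a negative constant on a right half-line. This contradicts $w\to1$. So $\psi$ is monotone, and by Lemma \ref{l2} no two of $a_2,a_3,a_4$ ever coincide. The order in Step 2 thus holds for all $\theta$, and all $t_{ij}=\infty$. The case $m=-\infty$ follows by reflection.

\emph{Step 4: part (c).} If the midpoints are not all equal, then some lower boundary and some upper boundary are finite. Step 2 and its reflection show that all $t_{ij}$ are finite.

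Suppose that $\min_km_k$ is finite, and shift it to $0$. Consider the condition that $g\ge0$ and $g(x)\ge g(-x)$ for almost all $x>0$. It holds for centred normal densities and for indicators of intervals with nonnegative midpoint. It is preserved by products. It is also preserved by convolution with $\phi_t$, since
\[
(g*\phi_t)(x)-(g*\phi_t)(-x)=\int_0^\infty\{g(y)-g(-y)\}\{\phi_t(x-y)-\phi_t(x+y)\}\,dy .
\]
So $q$ satisfies it, and the mode, median and mean of $f_0$ are nonnegative. Thus $\hth_j\le0=\hth_1$ at $S=0$, which means that $t_{1j}\ge0$. The upper bound follows by reflection. \qed

\medskip
The first statement of the Corollary is part (b). The second is immediate if $m$ is infinite. If $m$ is finite, take $m=0$. For $i<j$, the difference $\hth_j-\hth_i$ is an odd function of $S$ which is positive for $S>0$. Also $f_\theta(s)/f_\theta(-s)=e^{2\theta s}$. So the conditional expectation of the difference has the sign of $\theta$. It remains to recall that $E(\hm_{RB}\mid A)=\mu$. \qed

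\subsection{Proof of Theorem \ref{t2}}

Take $\sigma=1$, sample sizes $n_1$, $n_1+1$, $n_1+2$, and $A=\{S_1>0,\ S_2\le b\}$. As $n_1\to\infty$, the function $\sqrt{2\pi n_1}\,p(x)$ increases to $p_\infty(x)=\Phi(x)1\{x\le b\}$.

Put $s=b/2-1/(4b)$ and $\eta=b^{-5}$. As $b\to\infty$, the following hold with errors $O(e^{-b})$:
\begin{gather*}
\int p_\infty=b,\qquad \int xp_\infty(x)\,dx=\frac{b^2-1}2,\qquad \int\Phi(s-x)p_\infty(x)\,dx=s,\\
\int\phi(s-x)p_\infty(x)\,dx=1,\qquad \int(s-x)\phi(s-x)p_\infty(x)\,dx=0 .
\end{gather*}
For the third, note that $\int\Phi(s-x)\Phi(x)\,dx=E(s-\sqrt2Z)_+$ with $Z$ standard normal.

Replacing $\theta=0$ by $\theta=\pm\eta$ changes $\int u_3p_\infty$ and $\int u_4p_\infty$ by $O(\eta b^3)$. Hence, for $\theta=\pm\eta$,
\[
\int u_2p_\infty=-\theta+O(e^{-b}),\qquad \int u_3p_\infty=-\frac1{4b}+O(b^{-2}),\qquad \int u_4p_\infty=\frac14+O(b^{-2}).
\]
Fix a large $b$. By dominated convergence, the integrals against $p$ have the same signs when $n_1$ is large. So $\hth_3<-\eta<\hth_2<\eta<\hth_4$. Since $\hth_1=s/(n_1+2)$ lies in $(-\eta,\eta)$ for large $n_1$, the first claim follows.

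In this design all thresholds are finite, and we have shown that $t_{24}<t_{23}$. At $\hm_{ML}=t_{24}$ we have $\hm_4=\hm_2>\hm_3$, so $t_{34}<t_{24}$. As $\hm_{ML}$ increases, the conditional estimators therefore pass through four different strict orders. The reflected design supplies the other two.

Fix one of these two designs and a value $s$ that gives a prescribed strict order of the conditional estimators. Add a preliminary stage of one observation, required to lie in $(d,d+\varepsilon]$. Translate the later intervals for the cumulative sums by $d$.

After normalization and translation by $-d$, the new $p$ is a mixture of the old sub-densities for walks started in $(0,\varepsilon]$. As $\varepsilon\to0$ it converges to the old $p$, and it is dominated by a multiple of $e^{|x|}\phi_v(x)$. By (\ref{u}), the new conditional estimates at $s+d$ converge to the old ones at $s$. The new unconditional estimate is $(s+d)/(n_1+3)$, which the choice of $d$ can place anywhere. This gives all 24 orders. \qed

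\subsection{Proof of Theorem \ref{t3}}

For a density $f$ with mean zero, put
\[
G(f)=-\frac{\int x\phi(x)f(x)\,dx}{\int\phi(x)f(x)\,dx}.
\]
Suppose that $S=s$ and $\hth_4=\theta$. The density proportional to $e^{\theta x}p(x)$ then has mean $s-\theta$. Let $f$ be its centred version. As a function of $x$, $\phi(s-x)$ is proportional to $\phi(s-\theta-x)e^{\theta x}$. The formula for RB therefore gives
\begin{equation}\label{G}
\hth_2-\hth_4=G(f).
\end{equation}

For $0<v\le\infty$ and $\alpha<0$, let $g_\alpha$ be the density proportional to
\[
\exp\{b(\alpha)x-x^2/(2v)\}\,1\{x>\alpha\},
\]
where $b(\alpha)$ is chosen to make the mean zero. The mean of such a density is continuous and strictly increasing in both the slope and the endpoint. So $b(\alpha)$ is well defined, continuous and decreasing. For $v=\infty$ it equals $1/\alpha$.

Put $\Gamma(v)=\sup_{\alpha<0}G(g_\alpha)$. As $\alpha\uparrow0$, we have $\int|x|g_\alpha\le2|\alpha|\to0$. So $G(g_\alpha)\to0$, and $\Gamma(v)\ge0$.

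\begin{lemma}\label{l3}
Let $0<v\le\infty$, and let $f(x)=\exp\{L(x)-x^2/(2v)\}$ be a density with mean zero. Assume that $L$ is finite and concave, and that $L(x)/x\to-\infty$ as $x\to\infty$. Then $G(f)\le\Gamma(v)$.
\end{lemma}

\begin{proof}
Suppose that $G(f)>c>\Gamma(v)$, and put $h(x)=(x+c)\phi(x)$. Then $\int hf<0$, while $\int hg_\alpha>0$ for every $\alpha<0$.

Consider $r(x)=h(x)/x=(1+c/x)\phi(x)$. On $(0,\infty)$ it decreases strictly from $\infty$ to $0$. On $(-c,0)$ it is negative. On $(-\infty,-c)$ it is positive, strictly log-concave, and tends to $0$ at both ends. Let $\alpha_*$ be its maximizer on this last interval.

For $\alpha\le\alpha_*$, define $x_1\in[\alpha_*,-c)$ and $x_2>0$ by $r(x_1)=r(x_2)=r(\alpha)$. Both depend continuously on $\alpha$. The function $k(x)=h(x)-r(\alpha)x$ has signs $+,-,+,-$ on the four intervals separated by $\alpha\le x_1<x_2$. The second interval is empty when $\alpha=\alpha_*$.

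Let $\beta(\alpha)$ be the slope of the chord of $L$ between $x_1$ and $x_2$, and put
\[
\widetilde g(x)=\exp\{L(x_1)+\beta(\alpha)(x-x_1)-x^2/(2v)\}\,1\{x>\alpha\}.
\]
By concavity, $k(f-\widetilde g)\ge0$ everywhere. If $\beta(\alpha)\le b(\alpha)$, then $\widetilde g$ is bounded by a multiple of $g_\alpha$, so $k\widetilde g$ is integrable. In that case, since $f$ and $g_\alpha$ have mean zero,
\begin{equation}\label{sign}
\int k\widetilde g\le\int kf=\int hf<0<\int hg_\alpha=\int kg_\alpha .
\end{equation}
In particular $\beta(\alpha)\ne b(\alpha)$ for every $\alpha\le\alpha_*$, because otherwise $\widetilde g$ would be a multiple of $g_\alpha$.

Take $\alpha=\alpha_*$ and suppose that $\beta(\alpha)<b(\alpha)$. On $(\alpha,\infty)$ the ratio $\rho=\widetilde g/g_\alpha$ decreases, and $k$ changes sign only at $x_2$, from $+$ to $-$. So $\int k\widetilde g\ge\rho(x_2)\int kg_\alpha>0$, contrary to (\ref{sign}). Thus $\beta(\alpha_*)>b(\alpha_*)$.

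As $\alpha\to-\infty$, we have $x_1\to-c$ and $x_2\to\infty$. Hence $\beta(\alpha)\to-\infty$, whereas $b(\alpha)\ge b(\alpha_*)$. By continuity $\beta=b$ at some point, a contradiction.
\end{proof}

The conclusion of Lemma \ref{l3} extends to two kinds of truncated normal density, centred to have mean zero:
\begin{itemize}
\item[(i)] a normal density of variance $v$, truncated to a bounded interval $I$;
\item[(ii)] a normal density of variance less than $v$, truncated to a half-line $I$.
\end{itemize}
To see this, replace $1_I(x)$ by $\exp\{-M\operatorname{dist}(x,I)^2\}$, normalize and recentre. The lemma applies to the result. Now let $M\to\infty$ and use dominated convergence.

\emph{Step 1: the value of $\Gamma$.} For finite $v$, the $g_\alpha$ are the centred versions of $N(0,v)$ truncated to $(-z\sqrt v,\infty)$, with $z\in\RR$. Before centring, the mean is $e=\sqrt v\,\nu(z)$. Weighting by $\phi(x-e)$ gives $N(\tau e,\tau)$ truncated to the same half-line, where $\tau=v/(1+v)$. Therefore
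\begin{equation}\label{Gz}
G(g_\alpha)=(1-\tau)e-\sqrt\tau\,\nu\!\left(\frac{\tau e+z\sqrt v}{\sqrt\tau}\right)
=\sqrt\tau\left\{\sqrt{1-\tau}\,\nu(z)-\nu\!\left(\frac{z+\tau\nu(z)}{\sqrt{1-\tau}}\right)\right\}.
\end{equation}
So $\Gamma(v)=C(\tau)$. For $v=\infty$ and $\alpha=-1/\lambda$, the same calculation gives $G(g_\alpha)=\lambda-\nu(\lambda^{-1}-\lambda)$. So $\Gamma(\infty)=C_1$.

By (ii), $\Gamma$ is nondecreasing on $(0,\infty]$. Fix $\alpha<0$ and centre the density proportional to $e^{x/\alpha-x^2/(2v)}1\{x>\alpha\}$. Its value of $G$ is at most $\Gamma(v)$, and converges as $v\to\infty$ to the value for the centred exponential density with endpoint $\alpha$. Hence $\Gamma(v)\to\Gamma(\infty)$.

\emph{Step 2: attainment.} In the two-stage design with interval $(c_2,\infty)$, equation (\ref{G}) shows that $\hth_2-\hth_4$ equals (\ref{Gz}) with $z=\sqrt{n_1}(\hm_{CML}-c_2)/\sigma$. This $z$ runs through $\RR$ as $\hm_{ML}$ does. The expression (\ref{Gz}) is positive by Theorem \ref{t1}. It tends to $0$ as $z\to\infty$. It also tends to $0$ as $z\to-\infty$, because then $\nu(z)=-z+O(1/|z|)$. So its supremum is attained.

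\emph{Step 3: the bound.} Let $A$ be a convex event, and write $p=\phi_v\ell$ with $\ell$ log-concave. Suppose that $\hth_i-\hth_j>d$ at $S=s$, for some $i,j\in\{2,3,4\}$, where $d=\Gamma(v)\ge0$. Choose $\theta$ with $\hth_j<\theta<\hth_i-d$. By (\ref{u}),
\[
\int u_i(x;s,\theta+d)\phi_v(x)\ell(x)\,dx>0>\int u_j(x;s,\theta)\phi_v(x)\ell(x)\,dx .
\]
These inequalities persist when $\ell$ is restricted to a large compact interval. By (T3) there is a measure $P$, either a point mass or log-affine on a bounded interval, with
\[
\int u_i(x;s,\theta+d)\phi_v(x)\,dP(x)\ge0>\int u_j(x;s,\theta)\phi_v(x)\,dP(x).
\]
Each function in (\ref{u}) has the sign of $s-x-\theta$. A point mass at $x$ would therefore give $\theta+d\le s-x<\theta$, which is impossible.

So $\hth_i-\hth_j>d$ also holds for some $p$ of the form $\phi_v(x)e^{\beta x}1_I(x)$, with $I$ a bounded interval. Up to a translation and a constant factor, this $p$ belongs to a two-stage design with a bounded interval and the same $v$. In that design CMU lies between RB and CML, by Theorem \ref{t1}(b). Hence $|\hth_2-\hth_4|>d$, and by reflection we may assume that $\hth_2-\hth_4>d$.

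By (\ref{G}), this says that $G(f)>\Gamma(v)$ for a density $f$ of type (i), a contradiction. Thus any two of $\hth_2,\hth_3,\hth_4$ differ by at most $\Gamma(v)=C(\tau)$. Multiplying by $\sigma_K$ completes the proof. \qed

\end{document}
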